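\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\cH{{\cal H}}
\newcommand\mpl{M_{Pl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Sharp bounds on particle creation during and after inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The abundance of particles created from the vacuum is bounded without using perturbation theory or choosing a model of inflation. For spin half, the comoving number density per helicity never exceeds $(16\pi)^{-1}\int[(am)']^2d\eta$, whatever the size and time dependence of the mass $m$. The constant is optimal. This is a case of a joint inequality for bosons and fermions with any number of mixing flavours, and it also applies to a free gravitino. Suppose that $m=\mu H$, that $aH$ has a single peak $a_*H_*$, and that the equation of state obeys $-1\le w\le w_{\max}$. Then the least upper bound for spin half is $\mu^2(1+w_{\max})(a_*H_*)^3/32\pi$, for every $\mu$. For spin zero, a bound proportional to $(a_*H_*)^3$ holds uniformly over these histories above a critical mass and fails below it. With minimal coupling the critical value is $\mu^2=9/5$.
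\end{abstract}

\section{Introduction}

A species with interactions of gravitational strength does not thermalize, so its abundance records the way it was made. It may come from collisions after reheating, from the classical displacement of a scalar field, or from the vacuum fluctuation. Lyth and Roberts \cite{LR} studied the last source on the assumption that the effective mass in the early universe is $\mu H$, where $H$ is the Hubble parameter and $\mu\sim1$. For both spin zero and spin half they estimated the number density as
\be
a^3n\sim(a_*H_*)^3 ,
\label{LR}
\ee
where $a$ is the scale factor and a star marks the end of inflation. They suggested the same for the gravitino, and found that this source can exceed collisions if the scale of inflation is about $10^{16}$~GeV.

The subject has since been developed extensively, and is reviewed in \cite{KL}. Lyth \cite{Lyth} estimated the coefficient in Eq.~(\ref{LR}) as about $10^{-2}$, and concluded that collisions dominate for spin half. Light scalars \cite{GTR,FKL} and helicity $1/2$ gravitinos \cite{GTR,KKLV,slow} can be produced far more copiously. There are detailed calculations for fermions of constant mass \cite{CEYZ} and for fermions coupled to an oscillating field \cite{preheat}. These results rest on a particular background or on an approximation. For the oscillating field, Dolgov and Kirilova \cite{Dolgov} argued from the quasiclassical limit and on qualitative grounds that fermion production never exceeds the perturbative value.

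Two kinds of exact statement are known for general backgrounds. The first bounds the occupation number of each mode, for bosons \cite{Visser} and for fermions \cite{MRA}. The fermion bound falls only as $k^{-2}$ at large wavenumber, so it gives no finite bound on the density. The second is due to Ageeva and Stepanov \cite{AS}, who used the trace identities of scattering theory to obtain sum rules for bosons, and lower bounds on graviton production in bouncing universes.

Here we obtain upper bounds on the total number. For a spin half field with real mass $m(\eta)$, where $\eta$ is conformal time, we prove that the density per helicity satisfies
\be
a^3n\le\frac1{16\pi}\int\left[\frac{d(am)}{d\eta}\right]^2d\eta .
\label{headline}
\ee
The right hand side is the lowest order result for a small mass, but the inequality holds for any mass. It follows from a stronger one, Eq.~(\ref{main}), in which bosons and fermions share the right hand side and the mass may be a complex matrix. We use it to find the best coefficient in Eq.~(\ref{LR}) for spin half, to find the range of $\mu$ in which such a coefficient exists for spin zero, and to prove the claim of \cite{Dolgov} for the total number of pairs.

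The proof uses two existing tools, the trace identity of Zakharov and Faddeev \cite{ZF} and an eigenvalue comparison of Frank, Laptev, Lieb and Seiringer \cite{FLLS}. Trace identities for the Dirac equation go back to Zakharov and Shabat \cite{ZS}, but they contain a sum over unknown complex eigenvalues which prevents one from reading off an upper bound. The step that is new, to our knowledge, is to cancel this sum against the bound states of a scalar partner.

Section 2 derives the general inequality. Section 3 applies it to the Hubble-induced mass, the gravitino and preheating, and Section 4 concludes. The Appendix constructs the histories which show that the bounds cannot be improved.

\section{Particle creation}

We consider free fields in the metric $ds^2=a^2(d\eta^2-d{\bf x}^2)$, and write a prime for $d/d\eta$. Each field starts in its instantaneous vacuum at $\eta_1$, and particles are counted in the instantaneous basis at $\eta_2$. When both times lie in adiabatic regimes this is the usual particle number.

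Let $m(\eta)$ be a complex $d\times d$ matrix, and define the $2d\times2d$ matrices
\be
\Gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Q=\begin{pmatrix}0&am\\am^\dagger&0\end{pmatrix}.
\ee
Let $W(\eta)$ be a second Hermitian matrix which, like $Q$, anticommutes with $\Gamma$. We assume only that $Q$ is absolutely continuous, and that $Q'$ and $W$ are square integrable on $[\eta_1,\eta_2]$.

\subsection{Spin zero particles}

A mode of a scalar field with curvature coupling $\xi$, multiplied by $a$, satisfies
\be
\chi''+\left(k^2+a^2m^2-\lambda\,a''/a\right)\chi=0,\qquad\lambda\equiv1-6\xi .
\label{kg}
\ee
We treat the more general system of $2d$ fields
\be
\chi''+(k^2+Q^2+W)\chi=0 .
\label{boson}
\ee
This includes the scalars of $d$ chiral multiplets, with $W$ the mass splitting from supersymmetry breaking, but supersymmetry is not assumed.

With $\Omega=(k^2+Q^2)^{1/2}$, the positive and negative frequency amplitudes are $\chi_\pm=(\Omega^{1/2}\chi\pm i\Omega^{-1/2}\chi')/\sqrt2$. Their evolution from $\eta_1$ to $\eta_2$ preserves $|\chi_+|^2-|\chi_-|^2$. Let $\alpha$ be a diagonal block of the evolution matrix, and let $\beta$ and $\tilde\beta$ be the off-diagonal blocks in its column and row. Then $\alpha^\dagger\alpha=1+\beta^\dagger\beta$ and $\alpha\alpha^\dagger=1+\tilde\beta\tilde\beta^\dagger$, so $\beta$ and $\tilde\beta$ have the same singular values. Their squares are the occupation numbers $n^B_{kj}$, $j=1,\dots,2d$. We define
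\be
S_B=\frac1{2\pi^2}\int_0^\infty k^2\sum_j\ln(1+n^B_{kj})\,dk .
\ee

For one field obeying $\chi''+(k^2+q^2+b)\chi=0$, put $\omega=(k^2+q^2)^{1/2}$, $X=\omega^{1/2}\chi$ and $P=\omega^{-1/2}\chi'$. Then
\be
\begin{pmatrix}X\\P\end{pmatrix}'=
\begin{pmatrix}\omega'/2\omega&\omega\\-\omega-b/\omega&-\omega'/2\omega\end{pmatrix}
\begin{pmatrix}X\\P\end{pmatrix}.
\label{XP}
\ee
The evolution matrix has singular values $e^{\pm r}$, and $n_k=\sinh^2r$. Only the symmetric part of the generator changes lengths, which gives Visser's bound \cite{Visser}
\be
r\le\int\frac{(\omega'^2+b^2)^{1/2}}{2\omega}\,d\eta .
\label{visser}
\ee

We next derive the trace identity of \cite{ZF}. Its Hermitian matrix version is in \cite{LW}, but for spin half we shall need a non-Hermitian potential. Let $V(\eta)$ be a smooth complex matrix of compact support, with $\tr V$ and $\tr V^2$ real. Let $F$ be the matrix solution of
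\be
-F''+VF=k^2F
\label{schr}
\ee
which equals $e^{-ik\eta}$ times the unit matrix at early times. At late times
\be
F=A(k)e^{-ik\eta}+B(k)e^{ik\eta},
\ee
and we put $\Delta=\det A$. The function $Y=e^{ik\eta}F$ satisfies
\be
Y(\eta)=1+\int_{-\infty}^\eta\frac{e^{2ik(\eta-\sigma)}-1}{2ik}\,V(\sigma)Y(\sigma)\,d\sigma,
\qquad A=1-\frac1{2ik}\int VY\,d\eta .
\ee
Hence $kA(k)$ is entire. For $\im k\ge0$ the kernel is bounded by $1/|k|$, so iteration and integration by parts give asymptotic expansions of $Y$ and $Y'$ in $1/k$, uniformly in that half plane.

To find the coefficients, put $R=Y'Y^{-1}$. It obeys $R'+R^2-2ikR=V$, so
\be
R=-\frac V{2ik}-\frac{V'}{(2ik)^2}+\frac{V^2-V''}{(2ik)^3}+O(k^{-4}).
\ee
At late times these coefficients vanish and $A=(1-R/2ik)Y$. Since $(\ln\det Y)'=\tr R$,
\be
\ln\Delta=\frac i{2k}\int\tr V\,d\eta+\frac i{8k^3}\int\tr V^2\,d\eta+O(k^{-4}).
\ee
In particular $\Delta$ has finitely many zeros $z_j$ with $\im z_j>0$, which we list with multiplicity. The function
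\be
\ell(k)=\ln\Big[\Delta(k)\prod_j\frac{k-z_j^*}{k-z_j}\Big]
\ee
is analytic in the upper half plane, and its real part on the real axis is $\ln|\Delta|$. It has the expansion $i\ell_1/k+i\ell_2/k^2+i\ell_3/k^3+O(k^{-4})$, with $\ell_1,\ell_2,\ell_3$ real and
\be
\ell_3=\frac18\int\tr V^2\,d\eta-\frac23Z[V],\qquad Z[V]\equiv-\sum_j\im z_j^3 .
\ee
Now integrate $k^2\ell$ around a large half disc. Real zeros of $\Delta$, and a possible pole at $k=0$, give only integrable logarithms. The real part of the integral along the arc tends to $-\pi\ell_3$. Therefore
\be
\int_{-\infty}^\infty k^2\ln|\Delta|\,dk=\frac\pi8\int\tr V^2\,d\eta-\frac{2\pi}3Z[V].
\label{trace}
\ee

Suppose for now that $Q$ and $W$ are smooth with compact support inside $(\eta_1,\eta_2)$. Equation (\ref{boson}) is Eq.~(\ref{schr}) with $V_B=-Q^2-W$. For real $k$ the matrices $A$ and $B$ are blocks of the evolution matrix, so $|\Delta|^2=\prod_j(1+n^B_{|k|j})$. Also $\tr Q^2W=0$, because $Q^2W$ is off-diagonal. Thus
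\be
S_B=\frac1{16\pi}\int\tr(Q^4+W^2)\,d\eta-\frac{Z[V_B]}{3\pi}.
\label{SB}
\ee

\subsection{Spin half particles}

After multiplication by $a^{3/2}$, a spinor mode of helicity $\pm$ obeys, in the chiral basis,
\be
iu'=(\pm k\Gamma+Q)u .
\label{dirac}
\ee
The matrix on the right has square $k^2+Q^2$, and has $d$ positive and $d$ negative eigenvalues. The evolution is unitary. In the instantaneous eigenbases its two off-diagonal blocks again have the same singular values. Their squares, for the two helicities together, are the occupation numbers $n^F_{kj}$, $j=1,\dots,2d$. We define
\be
N_F=\frac1{2\pi^2}\int_0^\infty k^2\sum_jn^F_{kj}\,dk,\qquad
S_F=-\frac1{2\pi^2}\int_0^\infty k^2\sum_j\ln(1-n^F_{kj})\,dk ,
\ee
so that $N_F\le S_F$. The quantity $N_F$ is the comoving density of pairs for Dirac fields, and of particles for Majorana fields.

For one field with real $q=am$, a rotation through $\theta=\frac12\arctan(q/k)$ leads to the instantaneous basis. There the Hamiltonian is
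\be
\omega\sigma_3-\theta'\sigma_2,\qquad\theta'=\frac{kq'}{2\omega^2},
\label{inst}
\ee
with $\sigma_i$ the Pauli matrices. This gives the familiar bound $|\beta|\le\int|\theta'|d\eta$. A second rotation, through $\frac12\arctan g$ with $g=\theta'/\omega$, leaves an off-diagonal term of modulus at most $|g'|/2$. Adding the changes of basis at the two ends, we have
\be
|\beta|\le\frac12\Big(|g(\eta_1)|+|g(\eta_2)|+\int|g'|\,d\eta\Big),\qquad g=\frac{kq'}{2\omega^3},
\label{second}
\ee
whenever $q'$ is absolutely continuous.

Return to a smooth matrix $Q$ of compact support. Differentiating Eq.~(\ref{dirac}) shows that both helicities satisfy Eq.~(\ref{schr}), with
\be
V_F=-Q^2-iQ' .
\ee
The first $d$ columns of $F$ solve Eq.~(\ref{dirac}) with the upper sign at early times, and hence at all times. The last $d$ solve it with the lower sign. So $A=\diag(\alpha_+,\alpha_-)$, where $\alpha_\pm$ are diagonal blocks of the two unitary evolution matrices. For real $k$ it follows that $|\Delta|^2=\prod_j(1-n^F_{|k|j})$. Both $Q'$ and $Q^2Q'$ are traceless, so Eq.~(\ref{trace}) applies and gives
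\be
S_F=\frac1{16\pi}\int\tr(Q'^2-Q^4)\,d\eta+\frac{Z[V_F]}{3\pi}.
\label{SF}
\ee

\subsection{The two spins together}

The quartic terms cancel between Eqs.~(\ref{SB}) and (\ref{SF}). We now show that
\be
Z[V_F]\le Z[V_B].
\label{ZZ}
\ee
Let $\Phi(t)=[\max(-t,0)]^{3/2}$, which is convex and non-negative. For a self-adjoint operator $L$ and orthonormal functions $e_j$, Jensen's inequality gives
\be
\sum_j\Phi(\langle e_j,Le_j\rangle)\le\sum_j\langle e_j,\Phi(L)e_j\rangle\le\Tr\Phi(L).
\label{jensen}
\ee
We use this twice, to compare both sides of Eq.~(\ref{ZZ}) with $L_0=-d^2/d\eta^2-Q^2$ acting on square integrable functions on the whole line.

Consider first $L_F=L_0-iQ'$, and a zero $z$ of its determinant $\Delta$, of order $\nu$. By the local Smith form of $A(k)$, there are analytic vectors $v_i(k)$, independent at $k=z$, such that $Av_i=O((k-z)^{\nu_i})$ and $\sum_i\nu_i=\nu$. Differentiate $Fv_i$ fewer than $\nu_i$ times with respect to $k^2$, and set $k=z$. The result decays exponentially at both ends, because its growing part vanishes. Differentiating $L_FFv_i=k^2Fv_i$ shows that these functions form Jordan chains with eigenvalue $z^2$. The chains start from independent eigenvectors, so they span $\nu$ dimensions.

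Taking all the zeros, we get a finite-dimensional invariant subspace on which $L_F$ has the eigenvalues $z_j^2$. Following \cite{FLLS}, choose an orthonormal basis $e_j$ of it in which $L_F$ is triangular, so that $\langle e_j,L_Fe_j\rangle=z_j^2$. Write $z_j=x_j+iy_j$. Since $Q'$ is Hermitian, the real part is $\langle e_j,L_0e_j\rangle=x_j^2-y_j^2$. Moreover
\be
-\im z_j^3=y_j^3-3x_j^2y_j\le\Phi(x_j^2-y_j^2).
\ee
Indeed, for $|x_j|\ge y_j$ the left side is negative, and otherwise this follows from $(1-t)^{3/2}\ge1-3t$ with $t=x_j^2/y_j^2$. Equation (\ref{jensen}) therefore gives $Z[V_F]\le\Tr\Phi(L_0)$.

Next, $L_0$ commutes with $\Gamma$, so its bound states can be chosen as eigenvectors of $\Gamma$. The expectation value of $W$ vanishes in each of them. Using these states in Eq.~(\ref{jensen}) gives $\Tr\Phi(L_0)\le\Tr\Phi(L_0-W)$.

Finally, $L_0-W$ is self-adjoint, so the zeros for $V_B$ have the form $i\kappa$, where $-\kappa^2$ runs over its negative eigenvalues. The order of such a zero is at least $\dim\ker A(i\kappa)$, which is the multiplicity of the eigenvalue. Hence $\Tr\Phi(L_0-W)\le Z[V_B]$, and Eq.~(\ref{ZZ}) is proved. Adding Eqs.~(\ref{SB}) and (\ref{SF}) gives our main result,
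\be
\boxed{\;S_B+S_F\le\frac1{16\pi}\int_{\eta_1}^{\eta_2}\tr\left(Q'^2+W^2\right)d\eta\;}
\label{main}
\ee

It remains to remove the assumptions of smoothness and compact support. If $Q$ vanishes at $\eta_1$ and $\eta_2$, approximate $Q$ and $W$ by smooth off-diagonal Hermitian matrices of compact support, so that $Q$ converges uniformly and $Q'$ and $W$ converge in mean square. The evolution matrices converge for each $k$. The integrands of $S_B$ and $S_F$ are non-negative, so Eq.~(\ref{main}) survives by Fatou's lemma.

For general end values, continue $Q$ linearly to zero over a time $T$ at each end, with $W=0$ there. This adds $[\tr Q^2(\eta_1)+\tr Q^2(\eta_2)]/T$ to the integral. On each added interval a constant change of basis separates the flavours. At fixed $k>0$ the frequencies stay at least $k$ from zero, so by the adiabatic theorem the mixing of positive and negative frequencies there is $O(1/T)$. As $T\to\infty$, the occupation numbers therefore tend to those defined at $\eta_1$ and $\eta_2$. Fatou's lemma gives Eq.~(\ref{main}) under the assumptions made at the start of this section. It also allows $\eta_1\to-\infty$ or $\eta_2\to\infty$, whenever the occupation numbers have limits.

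Setting $W=0$ and dropping $S_B$, we obtain for any set of spin half fields
\be
N_F\le\frac1{8\pi}\int\tr\left[(am)'^{\,\dagger}(am)'\right]d\eta .
\label{NF}
\ee
The scalar partners need not exist in nature for this to hold. For one real mass the two helicities contribute equally, and we have Eq.~(\ref{headline}). For a single scalar with $\chi''+(k^2+q^2+b)\chi=0$, take $Q=q\sigma_1$ and $W=b\sigma_1$, and keep only the eigenvalue $q^2+b$. This gives
\be
\frac1{2\pi^2}\int_0^\infty k^2\ln(1+n_k)\,dk\le\frac1{8\pi}\int(q'^2+b^2)\,d\eta .
\label{single}
\ee

The constants in Eqs.~(\ref{headline}), (\ref{main}) and (\ref{NF}) are optimal. To see this, take $q'$ integrable and replace $q$ by $\epsilon q$. Equation (\ref{inst}) gives, as $\epsilon\to0$,
\be
\frac{n_k}{\epsilon^2}\to\frac1{4k^2}\left|\int q'e^{2ik\eta}d\eta\right|^2 .
\label{born}
\ee
By Parseval's theorem, the integral of this limit against $k^2dk/2\pi^2$ is $\int q'^2d\eta/16\pi$. Fatou's lemma then shows that the ratio of the two sides of Eq.~(\ref{headline}) tends to 1.

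\section{Cosmological implications}

We now take $m=\mu H$ with constant $\mu>0$, and start from the vacuum in the infinite past. Until further notice $n$ is the density per helicity state and the true mass is neglected. Put $\cH=aH$. With $w$ the ratio of pressure to energy density $\rho$, the Friedmann equations give
\be
\cH'=p\,\cH^2,\qquad p\equiv-\tfrac12(1+3w).
\ee
For spin half, Eq.~(\ref{headline}) becomes
\be
a^3n\le\frac{\mu^2J}{16\pi}\,(a_*H_*)^3,\qquad J\equiv\cH_*^{-3}\int\cH'^2d\eta .
\label{J}
\ee

Call a history \emph{single-peaked} if $\cH$ is positive, continuous and piecewise smooth, is non-decreasing from $0$ to $\cH_*$, and is then non-increasing to $0$, with $-1\le w\le w_{\max}$ throughout. Here $w_{\max}>-1/3$ is fixed, and $w$ may otherwise vary in any way. This class contains the histories of \cite{LR}. The occupation numbers have limits at infinite times, since $\int|\theta'|d\eta$ converges. Writing $\cH'^2d\eta=|p|\,\cH^2|d\cH|$, we find
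\be
J\le\frac13+\frac{1+3w_{\max}}6=\frac{1+w_{\max}}2 .
\label{Jmax}
\ee
The Appendix shows that the resulting bound is approached for every $\mu$, however large. Thus, over single-peaked histories,
\be
\boxed{\;\sup\frac{a^3n}{(a_*H_*)^3}=\frac{\mu^2(1+w_{\max})}{32\pi}\;}\qquad\mbox{(spin half).}
\label{sup}
\ee
For $w_{\max}=0$, $1/3$ and $1$ the right hand side is $\mu^2/32\pi$, $\mu^2/24\pi$ and $\mu^2/16\pi$. The infimum is zero, because replacing $\cH(\eta)$ by $\cH(\eta/K)$ with $K>1$ keeps a history in the class and divides $J$ by $K$. For each fixed history, Eq.~(\ref{born}) shows that Eq.~(\ref{J}) becomes an equality as $\mu\to0$. A small mass therefore gives $n\propto\mu^2$, whereas filling the states up to $k\sim\mu\cH_*$ would give $\mu^3$.

Spin zero behaves differently. Since $a''/a=\cH^2+\cH'$, Eq.~(\ref{kg}) corresponds to
\be
q=c\cH,\qquad b=-\lambda\cH',\qquad c^2\equiv\mu^2-\lambda .
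\ee
Suppose that $c^2>0$, take $c>0$, and put $\gamma=(1+\lambda^2/c^2)^{1/2}$. Using $|\omega'|\le c|\cH'|$ in Eq.~(\ref{visser}), we find for every single-peaked history
\be
r\le\bar r(x)\equiv\gamma\arsinh(c/x),\qquad x=k/\cH_* .
\label{rbar}
\ee
By itself this gives a divergent integral at large $k$. But $n_k$ is the sum of $\ln(1+n_k)$ and the increasing function $n_k-\ln(1+n_k)$. We apply Eqs.~(\ref{single}) and (\ref{Jmax}) to the first term and Eq.~(\ref{rbar}) to the second, and obtain
\be
\frac{a^3n}{(a_*H_*)^3}\le\frac{(c^2+\lambda^2)(1+w_{\max})}{16\pi}
+\frac1{2\pi^2}\int_0^\infty x^2\left(\sinh^2\bar r-2\ln\cosh\bar r\right)dx .
\label{scalar}
\ee
The integrand is $O(x^{-2})$ at large $x$, and behaves as $x^{2-2\gamma}$ at small $x$. The bound is therefore finite when $\gamma<3/2$, that is, when
\be
\boxed{\;\mu^2>\mu_c^2\equiv(1-6\xi)+\tfrac45(1-6\xi)^2\;}\qquad\mbox{(spin zero).}
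\label{crit}
\ee
The Appendix shows that for $\mu^2<\mu_c^2$ the supremum over single-peaked histories is infinite. With minimal coupling $\mu_c^2=9/5$, while for $1/6\le\xi\le3/8$ every $\mu>0$ satisfies Eq.~(\ref{crit}). Below the critical mass a particular history can still give a modest abundance, as the examples of \cite{LR} with $\mu=1$ and $\xi=0$ do, but no coefficient in Eq.~(\ref{LR}) bounds them all.

We return to spin half, and remove two idealizations. First, an oscillating inflaton makes $w$ range between $-1$ and $1$, so that $\cH$ has many peaks. Suppose only that $|w|\le1$, that $\cH$ is non-decreasing until the end of inflation, and that afterwards $a^3\rho\le\Lambda a_*^3\rho_*$ for some constant $\Lambda$. Then $-2\le p\le1$, so $p^2\le2-p$. After inflation we also have $\cH^2\le\Lambda\cH_*^2a_*/a$, and so
\be
\int_{\eta_*}\cH'^2d\eta=\int_{a_*}p^2\cH^3\,d\ln a\le2\int_{a_*}\cH^3\,d\ln a+\frac{\cH_*^3}3
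\le\frac{4\Lambda^{3/2}+1}3\,\cH_*^3 .
\ee
Inflation adds at most $\cH_*^3/3$. Hence Eq.~(\ref{J}) holds with
\be
J\le\tfrac23+\tfrac43\Lambda^{3/2},
\label{Josc}
\ee
whatever the frequency of the oscillation.

Second, the mass becomes equal to its true value $m_0<\mu H_*$ after the epoch $a=a_0$ at which $\mu H=m_0$. From then on $q=am_0$, and in Eq.~(\ref{second})
\be
\frac{g'}g=\cH\left(1+p-\frac{3q^2}{\omega^2}\right),\qquad
\frac1{2\pi^2}\int_0^\infty k^2g^2dk=\frac{3m_0a^3H^2}{128\pi}.
\ee
In particular $|g'|\le4\cH|g|$. For two consecutive intervals, unitarity gives $|\beta|\le|\beta_1|+|\beta_2|$. Minkowski's inequality then gives, at any $a\ge a_0$,
\be
\left[\frac{a^3n}{(a_*H_*)^3}\right]^{1/2}\le\left(\frac{\mu^2J}{16\pi}\right)^{1/2}
+\left(\frac{3\Lambda m_0}{128\pi H_*}\right)^{1/2}\left(1+2\ln\frac a{a_0}\right).
\ee
For $m_0/H_*=10^{-10}$ and $\ln(a/a_0)=60$ the last term is about $10^{-4}\Lambda^{1/2}$, and we drop it in the following comparison.

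Let reheating be complete at temperature $T_R$, when the entropy density is $s=4\rho/3T_R$ and $a^3\rho=\Lambda_Ra_*^3\rho_*$. We assume that entropy is conserved afterwards. Using $\rho_*=3H_*^2\mpl^2$, and now counting both helicities of a Majorana particle,
\be
\frac ns\le\frac{\mu^2J}{32\pi\Lambda_R}\,\frac{H_*T_R}{\mpl^2}.
\ee
Collisions give $n/s=fT_R/\mpl$, and we adopt the gravitino value $f=10^{-5}$ used in \cite{LR}. The limit of $0.036$ on the tensor-to-scalar ratio \cite{BK} requires $H_*<2\times10^{-5}\mpl$. Therefore
\be
\frac{(n/s)_{\rm vacuum}}{(n/s)_{\rm collisions}}\le0.02\,\frac{\mu^2J}{\Lambda_R}\left(\frac{10^{-5}}f\right).
\ee
The histories of \cite{LR} have $\Lambda_R=1$ and $J\le2/3$, so the ratio is below $0.014\mu^2$. For an oscillating inflaton with, say, $\Lambda\le4$ and $\Lambda_R\ge1$, Eq.~(\ref{Josc}) puts it below $0.23\mu^2$. In these cases the dominance of vacuum production suggested in \cite{LR} is excluded for spin half and $\mu\le2$, and the order of magnitude conclusion of \cite{Lyth} becomes a strict bound.

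The gravitino requires a different effective mass. Its helicity $3/2$ states obey the spin half equation with the gravitino mass $m$ \cite{GTR,KKLV}, so Eq.~(\ref{headline}) applies directly. If the helicity $1/2$ states do not mix with other fermions, they obey \cite{GTR,KKLV,Lyth}
\be
iu'=\begin{pmatrix}am&-kc_se^{i\varphi}\\-kc_se^{-i\varphi}&-am\end{pmatrix}u ,
\ee
where the sound speed $c_s$ and the phase $\varphi$ depend on the background but not on $k$. Suppose that $c_s>0$. Put $u=e^{i\varphi\sigma_3/2}v$ and use the time $\int c_sd\eta$. After a constant rotation, $v$ obeys Eq.~(\ref{dirac}) with $q=(am+\varphi'/2)/c_s$. Counting particles in the instantaneous basis for $v$, the density per helicity satisfies
\be
a^3n\le\frac1{16\pi}\int\left[\left(\frac{am+\varphi'/2}{c_s}\right)'\,\right]^2\frac{d\eta}{c_s}.
\ee
This sets a ceiling on the enhanced production found in \cite{GTR,KKLV}. It also limits how large the abundance can be as one approaches the catastrophic case $c_s=0$ \cite{slow}.

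Finally, take a Dirac field in flat spacetime with $m=m_0+y\phi(t)$. By Eq.~(\ref{NF}), the density of pairs is at most $(y^2/8\pi)\int\dot\phi^2dt$. If $\phi=\phi_0\cos Mt$, then after any whole number of half periods
\be
n_{\rm pairs}\le\Gamma_\phi n_\phi t,\qquad\Gamma_\phi=\frac{y^2M}{8\pi},\qquad n_\phi=\frac12M\phi_0^2 .
\ee
Here $\Gamma_\phi$ is the tree-level width for decay into massless fermions. So preheating never makes more pairs than that decay would, for any amplitude and any $m_0$. This proves the claim of \cite{Dolgov} for the accumulated number, and Eq.~(\ref{NF}) extends it to anharmonic oscillations, expansion and flavour mixing.

\section{Conclusion}

For free spin half fields in a homogeneous background, lowest order perturbation theory about zero mass is an upper bound on the total number of particles created. With a mass $\mu H$, this replaces the estimate (\ref{LR}) by the exact supremum (\ref{sup}) for single-peaked histories, and by an explicit bound when the inflaton oscillates. For spin zero the same scaling holds uniformly above the critical mass (\ref{crit}) and fails below it.

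We have not decided the scalar case $\mu=\mu_c$. The constant in Eq.~(\ref{scalar}) is not claimed to be optimal, and that equation neglects the true mass. The helicity $1/2$ gravitino has been treated only in the absence of mixing.

\section*{Appendix}

The single-peaked histories used here all come from a reference history, which has $w=-1$ until $\cH=\cH_*$ and $w=w_{\max}$ afterwards. It saturates Eq.~(\ref{Jmax}). We cut it into pieces and insert \emph{pauses} between them, during which $w=-1/3$ and $\cH$ is constant. This leaves $J$ unchanged. Pauses were used to saturate a bound on one fermion mode in \cite{MRA}; here the whole momentum integral must be controlled. The histories are meant to establish optimality and need not be realistic.

For spin half, and for spin zero with $c^2\ge0$, a pause only changes the relative phase of the two frequency components. If two pieces separately give occupation numbers $n_1$ and $n_2$, the average over this phase is $n_1(1\pm n_2)+n_2(1\pm n_1)$, with the upper sign for bosons. Now take finitely many pauses, with independent durations distributed uniformly on $[0,T]$. As $T\to\infty$, induction gives for each $k>0$ the familiar composition law \cite{random}
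\be
1\pm2\langle n_k\rangle\to\prod_j(1\pm2n_{kj}),
\label{compose}
\ee
where $j$ now labels the pieces. The supremum of $a^3n$ is at least its mean. By Fatou's lemma, it is therefore at least the integral of the limiting $\langle n_k\rangle$ against $k^2dk/2\pi^2$.

\subsection*{Spin zero}

We show that the supremum is infinite if $0<\mu^2<\mu_c^2$. There are three cases.

Suppose first that $c^2>0$, so that $\gamma>3/2$, and choose $3/2<\gamma_1<\gamma$. Cut at the values $\cH=\cH_*e^{-j\delta}$, $j=0,1,2,\dots$, on both sides of the peak. At $k=0$, Eq.~(\ref{XP}) on each piece reads
\be
\frac{d}{d\ln\cH}\begin{pmatrix}X\\P\end{pmatrix}=
\begin{pmatrix}1/2&c/p\\ \lambda/c-c/p&-1/2\end{pmatrix}\begin{pmatrix}X\\P\end{pmatrix}.
\ee
The symmetric part of this matrix has eigenvalues $\pm\gamma/2$. All rising pieces thus share one evolution matrix and all falling pieces another, each with singular values $e^{\pm r_0}$, where $r_0=\gamma\delta/2+O(\delta^2)$. Fix $\delta$ so that $r_0>\gamma_1\delta/2$ for both.

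Each of these matrices is $\diag(e^{r_0},e^{-r_0})$ multiplied on both sides by rotations. At $k=0$, a pause of duration $T$ is a rotation through $c\cH T$. Choose each pause, with $c\cH T<2\pi$, to cancel the two rotations next to it. The evolution at $k=0$ is then a product of diagonal factors.

For $k>0$ and $\cH\ge Kk$, each factor differs from its value at $k=0$ by $O(K^{-2})$, uniformly in $j$ and $k$. Fix $K$ so large that every such factor maps the cone $|P|\le|X|$ into itself, and multiplies $|X|$ in that cone by at least $e^{\gamma_1\delta/2}$. There are $2\delta^{-1}\ln(\cH_*/k)-O(1)$ such factors, so their product has norm at least a constant times $k^{-\gamma_1}$. By Eq.~(\ref{visser}), the earlier and later evolution have $r$ bounded independently of $k$, so they can reduce this norm only by a constant factor. Hence $n_k\ge{\rm const}\times k^{-2\gamma_1}$ at small $k$, and the density diverges.

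Next suppose that $c=0$, so that $\lambda=\mu^2>0$ and $\omega=k$. Cut out two finite rising pieces. On each, the equation at $k=0$ is $\chi''=\lambda\cH'\chi$, so a solution starting with $\chi=1$ and $\chi'=0$ ends with $\chi'>0$. In the variables $X$ and $P$, the evolution matrix then has an entry of order $1/k$ at small $k$, so $n_{kj}\ge{\rm const}\times k^{-2}$. By Eq.~(\ref{compose}) the limiting mean is at least a constant times $k^{-4}$, and its integral diverges.

Lastly suppose that $c^2<0$, and define particles with $q=0$ and $b=c^2\cH^2-\lambda\cH'$, which is integrable for the reference history. Insert one pause at the peak. During it, every mode with $k<|c|\cH_*$ has an exponentially growing solution, while the evolution before and after is fixed. So $n_k\to\infty$ for all these modes as the pause is lengthened, and the density is unbounded.

\subsection*{Spin half}

We show that the value in Eq.~(\ref{sup}) is approached at any fixed $\mu$. Take a finite interval $I$ of the reference history, and divide it into pieces of equal duration $\tau$. Insert random pauses at all the cuts, including the ends of $I$.

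Fix $x>0$, put $k=x/\tau$, and let $\tau\to0$. On each piece of $I$ we have $\int|\theta'|d\eta=O(\tau^2)$ and $\omega=k[1+O(\tau^2)]$. First order perturbation theory in Eq.~(\ref{inst}) therefore gives
\be
n_{kj}=\tau^4q_j'^2\,\frac{\sin^2x}{4x^4}+O(\tau^5),
\ee
uniformly in $j$, where $q_j'$ is $\mu\cH'$ at the middle of the piece. The one piece that may contain the peak contributes $O(\tau^4)$. Summing over the pieces,
\be
\sum_jn_{kj}=\tau^3\,\frac{\sin^2x}{4x^4}\int_Iq'^2d\eta+o(\tau^3).
\label{sum}
\ee

The two outer pieces have occupation numbers tending to zero, so for small $\tau$ their factors in Eq.~(\ref{compose}) lie between $0$ and $1$. They can only increase the limiting mean, which is thus at least the right hand side of Eq.~(\ref{sum}), up to $o(\tau^3)$. Since $k^2dk=x^2dx/\tau^3$, Fatou's lemma gives
\be
\sup a^3n\ge\frac1{2\pi^2}\int_0^\infty\frac{\sin^2x}{4x^2}\,dx\int_Iq'^2d\eta
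=\frac1{16\pi}\int_Iq'^2d\eta .
\ee
As $I$ grows to the whole line, this tends to $\mu^2(1+w_{\max})\cH_*^3/32\pi$. Together with Eqs.~(\ref{J}) and (\ref{Jmax}), this proves Eq.~(\ref{sup}).

\end{document}
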